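\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of the $\Pi^0_4$ conservation of the\\ Carlson-Simpson lemma for 1-variable words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\LCSL}{\mathsf{LCSL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\Cod}{\mathsf{Cod}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
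\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\maketitle

\begin{abstract}
Le Hou\'erou and Patey showed that $\WKL_0$ together with the Carlson-Simpson lemma for 1-variable words and two colors is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$. We give a short proof of their theorem. Its combinatorial core is one induction, which starts from the Hales-Jewett theorem and uses the finite Ramsey theorem at each step. No earlier conservation theorem or largeness bound is assumed. In particular, the $\forall\Pi^0_4$-conservation of Ramsey's theorem for pairs and two colors, which the original proof takes as an input, becomes a consequence. The same induction handles the level Carlson-Simpson lemma in every dimension.
\end{abstract}

\section{Introduction}

Fix a finite alphabet $A$ and variables $x_0,x_1,\dots$ outside $A$. A \emph{1-variable word} is a finite string over $A\cup\{x_0\}$ that contains $x_0$. An \emph{$\omega$-variable word} is an infinite string of letters and variables that contains every $x_i$, with the first occurrences in increasing order. Substituting a 1-variable word $v$ into an $\omega$-variable word $W$ produces a 1-variable word $W[v]$: keep the part of $W$ that precedes the first $x_{|v|}$, and write $v(i)$ in place of each $x_i$. We consider the following case of a lemma of Carlson and Simpson~\cite{CS}, denoted $\CSL^1_2$.
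\begin{quote}
However the 1-variable words over a finite alphabet are colored with two colors, some $\omega$-variable word $W$ gives the same color to $W[v]$ for all 1-variable words $v$.
\end{quote}

The setting is reverse mathematics, for which we refer to Simpson~\cite{Simpson}. As usual, $\RCA_0$ is the base theory, $\WKL_0$ adds weak K\"onig's lemma, and $\BSig_2$ is $\Sigma^0_2$-collection. A sentence is $\forall\Pi^0_4$ if it consists of a universal set quantifier followed by a $\Pi^0_4$-formula. This article gives a new proof of the following result.

\begin{maintheorem}[Le Hou\'erou and Patey~\cite{LP}]\label{thm:main}
Every $\forall\Pi^0_4$-sentence provable in $\WKL_0+\CSL^1_2$ is provable in $\RCA_0+\BSig_2$.
\end{maintheorem}

As in~\cite{LP}, we build a cut in a nonstandard model by repeatedly shrinking a large finite set. The simplification is in the finite combinatorics. The original proof imports three partition theorems for large sets, corresponding to Ramsey's theorem for pairs and two colors ($\RT^2_2$)~\cite{LPY} and to the Graham-Rothschild and Ordered Variable Word theorems in dimension zero~\cite{LPovw}. From these it derives two more, by inductions that refine each block of positions three times and five times, respectively.

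We replace all five by Proposition~\ref{prop:core}, whose proof refines each block once, and a pigeonhole argument. Two choices make this possible.
\begin{itemize}
\item Words are represented by \emph{patterns}, in which each position either copies an earlier one or is a hole. A 1-variable word is a pattern with two holes, one for the variable and one for the end of the word. Its restriction to a block is again a pattern with at most two holes, so one induction hypothesis covers all the ways in which a word can meet a block.
\item Large sets are the sets of leaves of trees, whose height and rate of branching are independent parameters. Additional colors then cost only faster branching, and no sparsity condition or ordinal calculation is needed.
\end{itemize}

We quote four classical facts: the Hales-Jewett theorem, the finite Ramsey theorem, the existence of recursively saturated models, and the fact that semi-regular cuts give models of $\WKL_0$. Since $\CSL^1_2$ implies $\RT^2_2$~\cite{LiuPatey,LP}, the argument also reproves the conservation theorem of~\cite{LPY}.

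\subsection{Organization of the paper}

Section~\ref{sec:words} introduces patterns, states the two finite theorems we need, and discusses earlier work. Section~\ref{sec:trees} defines the trees, and Section~\ref{sec:core} proves the partition theorem. Section~\ref{sec:conservation} deduces Main Theorem~\ref{thm:main} and then extends it to level statements in higher dimensions. Section~\ref{sec:questions} ends with a question.

\section{Variable words and patterns}\label{sec:words}

We write $\omega$ for the standard integers and $\NN$ for the integers of the theory. Intervals are intervals of integers, $k$ also denotes $[0,k)$, and $X<Y$ means that each element of $X$ is below each element of $Y$. Finite objects are coded by numbers in a fixed primitive recursive way. Unless stated otherwise, Sections~\ref{sec:words}--\ref{sec:core} take place in $\RCA_0$.

\subsection{Variable words}

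After renaming the letters, the alphabet is an integer $k\geq1$.\footnote{Over the empty alphabet a 1-variable word is determined by its length, and $\CSL^1_2$ reduces to the infinite pigeonhole principle for two colors, which $\RCA_0$ proves.} An \emph{$m$-variable word} is a finite string over $k\cup\{x_0,\dots,x_{m-1}\}$ that contains all $m$ variables, with the first occurrences in increasing order. If $W$ is such a word and $v$ is a $d$-variable word with $|v|<m$, then the $d$-variable word $W[v]$ is defined as in the introduction.

\begin{definition}
A \emph{pattern on $(a,b]$} is a partial function $u$ from $(a,b]$ to $\NN$ such that $u(p)<p$ for all $p\in\dom u$. Its set of \emph{holes} is $H(u)=(a,b]\setminus\dom u$. An \emph{extension} of a pattern $w$ is a pattern $u\supseteq w$ on the same interval.

Two patterns on $(a,b]$ are \emph{equivalent} if, as sets of pairs, they generate the same equivalence relation on $\NN$. A coloring of patterns is \emph{invariant} if equivalent patterns have the same color.
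\end{definition}

If an interval is divided into consecutive blocks, a pattern on it is simply a union of patterns on the blocks. Replacing one of these by an equivalent pattern does not change the equivalence relation generated by the union.

Let $1\leq k\leq a$. A pattern $u$ on $(a,b]$ with holes $y_0<\dots<y_{m-1}$ describes a word $\hat u$ of length $b+1$ over the alphabet $k$:
$$
\hat u(p)=\begin{cases}
\min(p,k-1)&\text{if } p\leq a,\\
x_i&\text{if } p=y_i,\\
\hat u(u(p))&\text{if } p\in\dom u.
\end{cases}
$$
This is an $m$-variable word in which $x_i$ first occurs at $y_i$. If $m\geq1$, let $\tr(u)=\hat u\uh y_{m-1}$ be its truncation before the last hole, which is an $(m-1)$-variable word.

Equivalent patterns have the same holes and describe the same word. Indeed, iterating $u$ from any position leads to the least element of its equivalence class, and this is the only element of the class outside $\dom u$.

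\begin{lemma}\label{lem:subst}
Let $w$ be a pattern with holes $y_0<\dots<y_{m-1}$, and let $v$ be a $d$-variable word with $|v|<m$. Then $\hat w[v]=\tr(u)$ for some extension $u$ of $w$ with exactly $d+1$ holes.
\end{lemma}

\begin{proof}
Keep as holes $y_{|v|}$ and those $y_j$ such that $j$ is the first occurrence of a variable in $v$. For every other $i<|v|$, put $u(y_i)=v(i)$ if $v(i)$ is a letter, and $u(y_i)=y_j$ if $v(i)$ is the variable that first occurs at $j$. For $i>|v|$, put $u(y_i)=0$. Then $\hat u(y_i)=v(i)$ for all $i<|v|$. By induction on $p$, the words $\hat u$ and $\hat w[v]$ agree at every $p<y_{|v|}$.
\end{proof}

\subsection{Finite partition theorems}

The first theorem is due to Hales and Jewett~\cite{HJ}. Shelah's proof~\cite{Shelah} gives a primitive recursive bound and can be carried out in $\RCA_0$ (see also~\cite[Section 3]{LPovw}). For the second, see~\cite[Section II.1]{HP}.

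\begin{theorem}[Hales-Jewett, $\RCA_0$]\label{thm:hj}
Some primitive recursive function $HJ$ has the following property. If $k,\ell\geq1$ and $X$ is a finite set with $|X|\geq HJ(k,\ell)$, then for every $\ell$-coloring of the functions $X\to k$ there are a nonempty $L\subseteq X$ and $e:X\setminus L\to k$ such that the functions $e\cup(L\times\{c\})$, for $c<k$, all have the same color.
\end{theorem}

\begin{theorem}[Ramsey, $\RCA_0$]\label{thm:ramsey}
For each standard $d\geq1$, there is a primitive recursive function $R_d$ such that every $\ell$-coloring of the $d$-element subsets of a set of size at least $R_d(m,\ell)$ has a homogeneous set of size $m$.
\end{theorem}

Only $d=2$ is used for the main theorem.

\subsection{Earlier work}

\textit{Conservation theorems.} The method of cuts goes back to Kirby and Paris~\cite{KP}. Patey and Yokoyama~\cite{PY} combined it with the large sets of Ketonen and Solovay~\cite{KS} to show that $\RT^2_2$ is $\forall\Pi^0_3$-conservative over $\RCA_0$, and Ko{\l}odziejczyk and Yokoyama~\cite{KY} found a more direct proof. Le Hou\'erou, Patey and Yokoyama~\cite{LPY} reached $\forall\Pi^0_4$-sentences over $\RCA_0+\BSig_2$ by introducing apartness. That notion, the proof of Lemma~\ref{lem:exists} and the plan of Section~\ref{sec:conservation} come from their paper. The method was then applied to the Ordered Variable Word theorem $\OVW^0$ in~\cite{LPovw}, and to $\CSL^1_2$ in~\cite{LP}. Since then, Patey~\cite{Patey} has proved that $\OVW^0$ is $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$, and he reports that Hwang has done the same for $\RT^2_2$. These two results concern colorings of words without variables and colorings of pairs, and we use neither.

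\textit{Combinatorial ideas.} The closest work is~\cite{LP}. From it we keep the treatment of blocks from right to left, with earlier positions serving as letters, and the idea of remembering only one color per level, called block-homogeneity there. The reading of variable words as equivalence relations is that of Carlson and Simpson~\cite{CS}. Marking the end of a word by an extra variable is the standard way to derive the finite Carlson-Simpson theorem from the Graham-Rothschild theorem; see~\cite[Chapter 4]{DK} and~\cite[Section 4]{LPovw}. Trees of pairwise apart sets are used for $\RT^2_2$ in~\cite{LPpoly}. Making the color of a set of leaves depend only on its shape, by induction on the height of the tree, is familiar from the Ramsey theory of ultrametric spaces~\cite{NVT}.

\section{Largeness and trees}\label{sec:trees}

Fix a $\Delta^0_0$-formula $\theta(x,y,z)$, possibly with number and set parameters.

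\begin{definition}[\cite{LPY}]
Nonempty finite sets $X<Y$ are called \emph{$\theta$-apart} when $\forall x<\max X\ \exists y<\min Y\ \forall z<\max Y\ \theta(x,y,z)$.
\end{definition}

A \emph{growth function} is a function $g(x)=x+2+\sum_{y\leq x}\gamma(y)$, where $\gamma$ is given by a standard primitive recursive definition. Growth functions can be listed effectively. Provably in $\RCA_0$, each is increasing and satisfies $g(x)\geq x+2$. Any finitely many primitive recursive functions are provably bounded everywhere by a single growth function.

\begin{definition}\label{def:tree}
Let $g$ be a growth function. By recursion on $n\in\omega$, we define the \emph{$(g,n)$-trees over $a$}, which are said to have \emph{height} $n$.
\begin{itemize}
\item A $(g,0)$-tree over $a$ is a single leaf, which is an integer $p>a$.
\item A $(g,n+1)$-tree over $a$ is a sequence of at least $g(a)$ pairwise $\theta$-apart \emph{children} $T_0<T_1<\dots<T_{m-1}$, where $T_0$ is a $(g,n)$-tree over $a$, and $T_i$ is a $(g,n)$-tree over $\max T_{i-1}$ for $0<i<m$.
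\end{itemize}
\end{definition}

Here and below, a tree that is used as a set stands for its set of leaves. In particular, $Y\subseteq T$ refers only to leaves. For fixed $g$ and $n$, being a $(g,n)$-tree over $a$ is a $\Delta^0_1$ property. We record three facts.
\begin{itemize}
\item[(T1)] A $(g,n)$-tree over $a$ is also a $(g',n)$-tree over $a'$ if $g'\leq g$ and $a'\leq a$.
\item[(T2)] A $(g,n)$-tree over $a$ contains a $(g,n')$-tree over $a$ for each $n'\leq n$.
\item[(T3)] Let $T_0,T_1,\dots$ be the children of any tree over $a$, and put $a_0=a$ and $a_i=\max T_{i-1}$. Let $K$ be a set of at least $g(a)$ indices, and for $i\in K$ let $Y_i\subseteq T_i$ be a $(g,n)$-tree over $a_i$. Then $(Y_i)_{i\in K}$ is a $(g,n+1)$-tree over $a$.
\end{itemize}
Fact (T1) follows by induction on $n$, and (T2) by passing to first children. Fact (T3) follows from (T1), because nonempty subsets of $\theta$-apart sets are $\theta$-apart.

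\begin{lemma}\label{lem:exists}
For every growth function $g$ and every $n\in\omega$, the theory $\RCA_0+\BSig_2+\forall x\exists y\forall z\,\theta$ proves that there is a $(g,n)$-tree over every $a$.
\end{lemma}

\begin{proof}
We use external induction on $n$, the case $n=0$ being trivial. For $n+1$, we show by $\Sigma^0_1$-induction on $m\geq1$ that there are $m$ pairwise $\theta$-apart children as in Definition~\ref{def:tree}, and then take $m=g(a)$. Let $T_0$ be any $(g,n)$-tree over $a$. Given $T_0,\dots,T_{m-1}$, use $\BSig_2$ to find $b\geq\max T_{m-1}$ such that
$$\forall x<\max T_{m-1}\ \exists y<b\ \forall z\ \theta(x,y,z).$$
Any $(g,n)$-tree over $b$ can serve as $T_m$.
\end{proof}

Let $Y$ be a tree of height $n$, and let $F$ be a set of at most two of its leaves. We write $\hgt_Y(F)$ for the height of the lowest node whose leaves include $F$, with the convention $\hgt_Y(\emptyset)=-1$. Thus singletons have height $0$, and pairs have height between $1$ and $n$. All $n+2$ values occur, since every inner node has at least two children.

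\section{Carlson-Simpson lemma for patterns}\label{sec:core}

This section establishes the following finite form of $\CSL^1_2$.

\begin{theorem}\label{thm:two}
For every growth function $g$ and every $n\in\omega$, there is a growth function $h$ for which $\RCA_0$ proves the following. Let $T\subseteq(a,b]$ be an $(h,2n+1)$-tree over $a$, and let $f$ be an invariant 2-coloring of the patterns on $(a,b]$. Then there are a $(g,n)$-tree $Z\subseteq T$ over $a$ and a pattern $w$ with $H(w)=Z$ such that all extensions of $w$ with exactly two holes have the same color.
\end{theorem}

To make an induction possible, we allow many colors and let the color depend on the height of the set of holes.

\begin{proposition}\label{prop:core}
For every growth function $g$ and every $n\in\omega$, there is a growth function $h$ for which $\RCA_0$ proves the following. Let $T\subseteq(a,b]$ be an $(h,n+1)$-tree over $a$, and let $f$ be an invariant coloring of the patterns on $(a,b]$ with at most $g(a)$ colors. Then there are a $(g,n)$-tree $Y\subseteq T$ over $a$ and a pattern $w$ with $H(w)=Y$ such that, for extensions $u$ of $w$ with at most two holes, $f(u)$ depends only on $\hgt_Y(H(u))$.
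\end{proposition}

\begin{proof}
We argue by external induction on $n$, for all $g$ at once.
\smallskip

\noindent\textbf{Base case.}
Choose $h$ with $h(x)\geq HJ(x+1,g(x))$, so that $|T|\geq HJ(a+1,g(a))$. Regard each function $T\to[0,a]$ as a pattern without holes, by giving it the value $0$ on $(a,b]\setminus T$. Theorem~\ref{thm:hj} yields a nonempty $L\subseteq T$ and $e:(a,b]\setminus L\to[0,a]$ such that the patterns $e_c=e\cup(L\times\{c\})$, for $c\leq a$, all have the same color. Let
$$p=\min L,\qquad Y=\{p\},\qquad w=e\cup\bigl((L\setminus\{p\})\times\{p\}\bigr).$$
The only extension of $w$ that has a hole is $w$ itself. Any other extension is $w\cup\{(p,q)\}$ for some $q<p$. This is equivalent to $e_q$ if $q\leq a$, and to $e_{e(q)}$ otherwise. By invariance, all extensions without holes have the same color.
\smallskip

\noindent\textbf{Inductive step.}
Assume the proposition for $n$, and let $g$ be given. Choose growth functions $\mu$ and then $g'$ such that
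$$\mu(x)\geq R_2\bigl(g(x)+1,\ g(x)^{(n+2)^2}\bigr),\qquad g'(x)\geq g(x)^{(x+1)!\,(n+2)^{\mu(x)}}.$$
Let $h'$ be given by the induction hypothesis for $g'$ and $n$, and choose a growth function $h\geq\max(h',\mu)$.

Let $T\subseteq(a,b]$ be an $(h,n+2)$-tree over $a$, and let $f$ be invariant with at most $g(a)$ colors. Put $m=\mu(a)$, and let $T_0,\dots,T_{m-1}$ be the first $m$ children of $T$. Divide $(a,b]$ into the blocks $J_i=(a_i,a_{i+1}]$, for $i<m$, where
$$a_0=a,\qquad a_i=\max T_{i-1}\ \ (0<i<m),\qquad a_m=b.$$
By (T1), $T_i\subseteq J_i$ is an $(h',n+1)$-tree over $a_i$. Let $S=\{-1,0,\dots,n\}$.
\smallskip

\noindent\emph{Refining the blocks.}
For $i=m-1,\dots,0$, in this order, we choose a $(g',n)$-tree $Y_i\subseteq T_i$ over $a_i$ and a pattern $w_i$ on $J_i$ with $H(w_i)=Y_i$. Once they are chosen, we fix for each $s\in S$ an extension $r_i^s$ of $w_i$ with at most two holes such that $\hgt_{Y_i}(H(r_i^s))=s$.

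Suppose this has been done for the blocks after $J_i$. Color each pattern $u$ on $J_i$ by the function
$$f_i(u):\ (v,s_{i+1},\dots,s_{m-1})\longmapsto f\bigl(v\cup u\cup r_{i+1}^{s_{i+1}}\cup\dots\cup r_{m-1}^{s_{m-1}}\bigr),$$
where $v$ ranges over all patterns on $(a,a_i]$ and each $s_j$ ranges over $S$. The coloring $f_i$ is invariant because $f$ is. There are at most $(a_i+1)!$ patterns $v$, so the number of colors of $f_i$ is at most
$$g(a)^{(a_i+1)!\,(n+2)^m}\leq g'(a_i).$$
Let $Y_i$ and $w_i$ be given by the induction hypothesis for $T_i$ and $f_i$. Each step is a search for a finite object with a $\Delta^0_1$ property, so $\Sigma^0_1$-induction suffices for this recursion.

Now consider a pattern $u=u_0\cup\dots\cup u_{m-1}$, where each $u_i$ extends $w_i$ and has at most two holes, and let $s_i=\hgt_{Y_i}(H(u_i))$. We have $f_i(u_i)=f_i(r_i^{s_i})$ for all $i$. By the definition of $f_i$, we can therefore replace $u_i$ by $r_i^{s_i}$, successively for $i=m-1,\dots,0$, without changing the value of $f$. Hence
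\begin{equation}\label{eq:product}
f(u)=\Phi(s_0,\dots,s_{m-1}),
\end{equation}
where $\Phi$ is defined on $S^m$ by $\Phi(s_0,\dots,s_{m-1})=f(r_0^{s_0}\cup\dots\cup r_{m-1}^{s_{m-1}})$.
\smallskip

\noindent\emph{Selecting the blocks.}
For $i<j<m$ and $s,t\in S$, let $\chi_{ij}(s,t)$ be the value of $\Phi$ at the sequence with $s$ in place $i$, $t$ in place $j$, and $-1$ elsewhere. There are at most $g(a)^{(n+2)^2}$ possible functions $\chi_{ij}$. By the choice of $m$, there are a set $K$ of size $g(a)$ and an index $j^*>\max K$ such that $\chi_{ij}$ is the same function $\chi$ for all $i<j$ in $K\cup\{j^*\}$. Put
$$Y=(Y_i)_{i\in K},\qquad w=\bigcup_{i\in K}w_i\ \cup\bigcup_{i\in m\setminus K}r_i^{-1}.$$
Then $H(w)=Y$, and $Y$ is a $(g,n+1)$-tree over $a$ by (T1) and (T3).

Let $u$ be an extension of $w$ with at most two holes, and let $s=\hgt_Y(H(u))$. If $s=n+1$, then $u$ has one hole in $Y_i$ and one in $Y_j$ for some $i<j$ in $K$, and (\ref{eq:product}) gives $f(u)=\chi_{ij}(0,0)=\chi(0,0)$. If $s\leq n$, then $H(u)\subseteq Y_i$ for some $i\in K$, and (\ref{eq:product}) gives $f(u)=\chi_{ij^*}(s,-1)=\chi(s,-1)$. In both cases $f(u)$ depends only on $s$.
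\end{proof}

It remains to apply the pigeonhole principle to the heights.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $h$ from Proposition~\ref{prop:core} for $g$ and $2n$. Given $T$ and $f$, we obtain a $(g,2n)$-tree $Y\subseteq T$ over $a$ and a pattern $w'$ with $H(w')=Y$, such that the color of a two-hole extension of $w'$ is determined by a height in $[1,2n]$. Choose a set $Q$ of $n$ such heights that give the same color.

Prune $Y$ by replacing each inner node whose original height is not in $Q$ with its first child. By induction on $j$, using (T3) when $j\in Q$, each node that is a $(g,j)$-tree over some $a'$ becomes a $(g,|Q\cap[1,j]|)$-tree over $a'$. So $Y$ becomes a $(g,n)$-tree $Z$ over $a$. Any two of its leaves lie in different children of a node that was not replaced, so their height in $Y$ belongs to $Q$. Let $w$ extend $w'$ by the value $0$ on $Y\setminus Z$.
\end{proof}

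\section{Conservation theorems}\label{sec:conservation}

Let $M$ be the first-order part of a model of $\RCA_0$. A set is \emph{$M$-finite} if it is coded by an element of $M$. A \emph{cut} is a nonempty initial segment $I$ of $M$ with no greatest element. A cut $I\neq M$ is \emph{semi-regular} if $E\cap I$ is bounded in $I$ whenever $E$ is $M$-finite and $|E|\in I$. We write $\Cod(M/I)$ for the family of all sets $E\cap I$ with $E$ an $M$-finite set.

\begin{proposition}[{Kirby and Paris~\cite{KP}; see~\cite[Section IX.3]{Simpson}}]\label{prop:kp}
A semi-regular cut $I$ is closed under the primitive recursive functions of $M$, and $(I,\Cod(M/I))\models\WKL_0$.
\end{proposition}

A structure is \emph{recursively saturated} if it realizes every recursive set of formulas, in finitely many variables and parameters, that is finitely satisfiable in it. Every consistent theory in a finite language has a countable recursively saturated model; see~\cite{Kaye}.

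For the next three lemmas, let $\M$ be a countable recursively saturated model of $\RCA_0+\BSig_2$ with first-order part $M$. Assume that $\M\models\forall x\exists y\forall z\,\theta$, for fixed values of the parameters of $\theta$.

\begin{definition}
A \emph{condition} is a pair $(a,X)$, where $a\in M$ and $X$ is an $M$-finite set above $a$ that contains a $(g,n)$-tree over $a$ for every growth function $g$ and every $n\in\omega$.
\end{definition}

\begin{lemma}\label{lem:saturation}
Let $\psi(a,X)$ be a formula with parameters in $\M$. Suppose that for every $g$ and every $n\in\omega$, there are $a\in M$ and a $(g,n)$-tree over $a$ whose set of leaves $X$ satisfies $\psi(a,X)$. Then some condition satisfies $\psi$.
\end{lemma}

\begin{proof}
Being a condition that satisfies $\psi$ is expressed by a recursive set of formulas. By (T1) and (T2), any finitely many of them are satisfied by the pair that the hypothesis provides for sufficiently large $g$ and $n$.
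\end{proof}

\begin{lemma}\label{lem:advance}
Let $(a,X)$ be a condition, and let $E$ be $M$-finite with $|E|\leq a$. There is a condition $(a',X')$ such that $a'\in X$, $X'\subseteq X$, the sets $\{a'\}$ and $X'$ are $\theta$-apart, and $E\cap(a',\max X']=\emptyset$.
\end{lemma}

\begin{proof}
Given $g$ and $n$, take a $(g,n+1)$-tree over $a$ inside $X$. It has at least $a+2$ children $T_0,T_1,\dots$, so one of the disjoint intervals $(\max T_{i-1},\max T_i]$, with $i>0$, misses $E$. Then $X'=T_i$ is a $(g,n)$-tree over $a'=\max T_{i-1}$, and the four required properties hold. Apply Lemma~\ref{lem:saturation}.
\end{proof}

For an $M$-finite set $P$, let $f_P$ give a word the color $1$ if its code is in $P$, and the color $0$ otherwise.

\begin{lemma}\label{lem:color}
Let $(a,X)$ be a condition, let $1\leq k\leq a$, and let $P$ be $M$-finite. There are a condition $(a,Y)$ with $Y\subseteq X$ and a $|Y|$-variable word $W\in M$ over $k$, whose variables first occur at the elements of $Y$, such that $f_P(W[v])$ is the same for all 1-variable words $v\in M$ with $|v|<|Y|$.
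\end{lemma}

\begin{proof}
Color a pattern $u$ on $(a,\max X]$ by $f_P(\tr(u))$ if it has exactly two holes, and by $0$ otherwise. This coloring is invariant. Given $g$ and $n$, take $h$ from Theorem~\ref{thm:two}. Since $X$ contains an $(h,2n+1)$-tree over $a$, we obtain a $(g,n)$-tree $Y\subseteq X$ over $a$ and a pattern $w$ with $H(w)=Y$ whose two-hole extensions have one color. By Lemma~\ref{lem:subst}, $W=\hat w$ has the required property. Apply Lemma~\ref{lem:saturation} to the formula $\psi(a',Y)$ saying that $a'=a$, that $Y\subseteq X$, and that such a word $W$ exists.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Suppose that $\RCA_0+\BSig_2$ does not prove
$$\varphi\ \equiv\ \forall C\,\forall c\,\exists x\,\forall y\,\exists z\ \neg\theta(x,y,z;C,c),$$
where $\theta$ is $\Delta^0_0$. Take a countable recursively saturated model $\M$ of $\RCA_0+\BSig_2+\neg\varphi$, and fix $C$ and $c$ in $\M$ for which $\forall x\exists y\forall z\,\theta$ holds. We construct a model of $\WKL_0+\CSL^1_2+\neg\varphi$.

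By Lemmas~\ref{lem:exists} and~\ref{lem:saturation}, there is a condition $(a_0,X_0)$ with $a_0=c$. Let $(k_s,P_s,E_s)_{s\in\omega}$ list all triples consisting of an element of $M$ and two $M$-finite sets, each triple appearing infinitely often. Given $(a_s,X_s)$, proceed in two steps.
\begin{enumerate}
\item If $1\leq k_s\leq a_s$, apply Lemma~\ref{lem:color} with $k_s$ and $P_s$ to obtain $(a_s,Y_s)$ and $W_s$. Otherwise let $Y_s=X_s$.
\item Apply Lemma~\ref{lem:advance} to $(a_s,Y_s)$ to obtain $(a_{s+1},X_{s+1})$, using $E=E_s$ if $|E_s|\leq a_s$, and $E=\emptyset$ otherwise.
\end{enumerate}
Let $I=\{x\in M: x\leq a_s\text{ for some }s\in\omega\}$ and $\N=(I,\Cod(M/I))$. For all $t\geq s$ we have $a_t<a_{t+1}\in Y_s\subseteq X_s$. Thus $I$ is a cut containing $c$, each $Y_s\cap I$ is unbounded in $I$, and each $\max X_s$ lies above $I$.
\smallskip

\noindent\emph{$\N$ satisfies $\WKL_0$.}
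Let $E$ be $M$-finite with $|E|\in I$, and choose $s$ with $E_s=E$ and $|E|\leq a_s$. By the second step, $E\cap I\subseteq[0,a_{s+1}]$. So $I$ is semi-regular, and Proposition~\ref{prop:kp} applies.
\smallskip

\noindent\emph{$\N$ satisfies $\neg\varphi$.}
Given $x\in I$, choose $s$ with $x<a_{s+1}$. Since $\{a_{s+1}\}$ and $X_{s+1}$ are $\theta$-apart, there is $y<\min X_{s+1}\leq a_{s+2}$ such that $\M\models\theta(x,y,z)$ for all $z<\max X_{s+1}$, and hence for all $z\in I$. Note that $y\in I$. By absoluteness of bounded formulas, $C\cap I$ and $c$ witness $\neg\varphi$ in $\N$. The set $C\cap I$ belongs to $\N$ because $C\cap[0,\max X_0]$ is $M$-finite.
\smallskip

\noindent\emph{$\N$ satisfies $\CSL^1_2$.}
Let $f\in\N$ be a 2-coloring of the 1-variable words over some $k\in I$, with $k\geq1$. It is the restriction of $f_P$ for some $M$-finite $P$. Choose $s$ with $k_s=k\leq a_s$ and $P_s=P$. As $Y_s\cap I$ is unbounded in $I$ and $\N\models\RCA_0$, its increasing enumeration is indexed by all of $I$. So $W=W_s\uh I$ is an $\omega$-variable word in the sense of $\N$. For every 1-variable word $v$ of $\N$, we have $|v|<|Y_s|$ and $W[v]=W_s[v]$. By the first step, all these words have the same color.
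\end{proof}

\subsection{Level Carlson-Simpson lemma}

The proof of the main theorem is complete, and we add a by-product. For a $d$-variable word $v$, let $\pi(v)$ consist of $|v|$ and the positions where its variables first occur. The principle $\LCSL^d$ of Liu and Patey~\cite{LiuPatey} states that, for any finite coloring of the $d$-variable words over a finite alphabet, there is an $\omega$-variable word $W$ such that the color of $W[v]$ depends only on $\pi(W[v])$. The next theorem is proved for $\LCSL^1$ in~\cite[Section 6]{LP}.

\begin{theorem}\label{thm:level}
$\WKL_0+\CSL^1_2+\{\LCSL^d:d\in\omega\}$ is $\forall\Pi^0_4$-conservative over $\RCA_0+\BSig_2$.
\end{theorem}

\begin{proof}
Fix $d$ and put $D=d+1$. The \emph{type} of a set of at most $D$ leaves consists of its size and the list of the heights of its pairs of consecutive elements. We claim that Proposition~\ref{prop:core} holds for extensions with at most $D$ holes, with types in place of heights.

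The base case is unchanged. In the inductive step, let $S$ be the set of possible types in trees of height $n$. Its size is a standard number. Choose $\mu(x)\geq R_D(g(x)+D,\,g(x)^{|S|^D})$, and replace $n+2$ by $|S|$ in the choice of $g'$. If a type $s$ does not occur in $Y_i$, put $r_i^s=w_i$. The proof of (\ref{eq:product}) is then the same.

Color each $\{i_1<\dots<i_D\}\subseteq m$ by the function on $S^D$ obtained from $\Phi$ by putting the type $o$ of the empty set in all other places. Take a homogeneous set of size $g(a)+D$, with color $\chi$, let $K$ consist of its first $g(a)$ elements, and define $Y$ and $w$ as before. Let $u$ extend $w$ with at most $D$ holes, and let $s_1,\dots,s_j$ be the types of the nonempty sets $H(u)\cap Y_i$, in order. Padding with indices from the rest of the homogeneous set gives $f(u)=\chi(s_1,\dots,s_j,o,\dots,o)$. The type of $H(u)$ determines $s_1,\dots,s_j$, since two consecutive holes lie in different children exactly when their height is $n+1$. This proves the claim. In particular, $f(u)$ depends only on $H(u)$.

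Now let $(a,X)$ be a condition, let $1\leq k,\ell\leq a$, and let $P$ be $M$-finite. Let $f_{P,\ell}(v)$ be the least $j<\ell$ with $\langle v,j\rangle\in P$, or $0$ if there is none. Repeat the proof of Lemma~\ref{lem:color}, coloring each pattern $u$ with $D$ holes by $f_{P,\ell}(\tr(u))$ and using the claim in place of Theorem~\ref{thm:two}. This is allowed because $\ell\leq g(a)$. Since $\pi(\tr(u))=H(u)$, we obtain a condition $(a,Y)$ and a word $W$ as in that lemma, except that now $f_{P,\ell}(W[v])$ depends only on $\pi(W[v])$, for $d$-variable words $v$.

Insert these steps into the construction of $I$, treating each tuple $(d,k,\ell,P)$ infinitely often. Every instance of $\LCSL^d$ in $\N$ is the restriction of some $f_{P,\ell}$, and the corresponding word $W\uh I$ solves it.
\end{proof}

\section{Conclusion and open questions}\label{sec:questions}

The restriction to two colors is used only when the set $Q$ of heights is chosen in the proof of Theorem~\ref{thm:two}. With $\ell$ colors, that step starts from a tree of height $\ell n$, and Lemma~\ref{lem:exists} provides only standard heights. This agrees with the fact that the lemma for arbitrarily many colors implies $\BSig_3$~\cite[Section 2]{LP}.

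The restriction to $\forall\Pi^0_4$-sentences comes from passing to a cut, to which apartness transfers a $\Pi^0_3$-formula. The recent results on $\OVW^0$ and $\RT^2_2$ discussed in~\cite{Patey} suggest asking for more.

\begin{question}
Is the theory of Theorem~\ref{thm:level} $\Pi^1_1$-conservative over $\RCA_0+\BSig_2$?
\end{question}

\end{document}
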